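\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Prob}[Th]{Problem}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Two-component forests and optimal sparse networks]{An inequality for two-component forests with applications to optimal sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected graph with $m$ edges, a root and $N$ further vertices, and put $d=2m/N$. By counting two-component forests we show that if $d\ge 3.27$, then the average effective resistance to the root is at least $\frac{d-1}{d(d-2)}$. It follows that for every integer $d\ge4$ the least average resistance of an $n$-vertex graph of average degree $d$ tends to
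$$\frac{2(d-1)}{d(d-2)}.$$
This solves the optimal resistor network problem of Johnson and Walters for these degrees. The equality case of the same forest count also determines the largest algebraic connectivity of a graph of average degree $d$: for every integer $d\ge2$ it tends to
$$\max\left\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}\right\}.$$
\end{abstract}

\maketitle

\section{Introduction}

For a connected graph $G$ on $n$ vertices let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of its Laplacian $L$, and let $R_{\eff}(u,v)$ be the effective resistance between $u$ and $v$ when every edge is a unit resistor. Two standard measures of how well $G$ is connected are its algebraic connectivity $\lambda_2(G)$, introduced by Fiedler \cite{Fi}, and its average resistance
$$A(G)=\binom n2^{-1}\sum_{u<v}R_{\eff}(u,v)=\frac{2}{n-1}\sum_{i=2}^n\frac1{\lambda_i}.$$
Optimizing them with a given number of edges is the problem of finding E-optimal and A-optimal designs with blocks of size two; see Bailey and Cameron \cite{BaCa}. For $d\ge2$ let $A_n(d)$ be the minimum of $A(G)$, and $\Lambda_n(d)$ the maximum of $\lambda_2(G)$, over connected graphs with $n$ vertices and at most $dn/2$ edges.

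\begin{Prob}\label{problem}
Determine $A_n(d)$ and $\Lambda_n(d)$ for fixed $d$ as $n\to\infty$. In particular, when are regular graphs asymptotically optimal?
\end{Prob}

The first half is the problem of Johnson and Walters \cite{JW}. A random $d$-regular graph has $A(G)\to\frac{2(d-1)}{d(d-2)}$, and they found irregular graphs that do better in a range of $d$ containing $3$. They also proved lower bounds, but to our knowledge the limit was not known for any $d>2$.

For the second half, the Alon--Boppana bound \cite{Ni} gives $\lambda_2\le d-2\sqrt{d-1}+o(1)$ for $d$-regular graphs, and random regular graphs attain this by Friedman's theorem \cite{Fr}. Kolokolnikov \cite{Ko} observed that the complete bipartite graph $K_{k,n-k}$ beats all $2k$-regular graphs when $k\le7$ and $n$ is large, and he conjectured that $K_{2,n-2}$ is optimal for its number of edges. There are Alon--Boppana bounds in terms of the average degree, due to Hoory \cite{Ho} and to Srivastava and Trevisan \cite{ST}. They concern the adjacency matrix and the ratio $\lambda_n/\lambda_2$, respectively, and need further hypotheses. For the third classical criterion, the number of spanning trees, the corresponding question is answered by McKay's bound \cite{McK2} together with the recent preprint \cite{AR}.

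We solve the first half of Problem~\ref{problem} for all integers $d\ge4$, and the second half for all integers $d\ge2$. For integer $d$, limits are taken over those $n$ for which $dn$ is even.

\begin{Th}\label{main-A}
For every integer $d\ge4$,
$$\lim_{n\to\infty}A_n(d)=\frac{2(d-1)}{d(d-2)}.$$
Every sequence of graphs with $n$ vertices and at most $dn/2$ edges that attains this limit converges locally to the $d$-regular tree.
\end{Th}

Local convergence means that for every fixed $R$, all but $o(n)$ balls of radius $R$ are isomorphic to the ball of the tree.

\begin{Th}\label{main-E}
For every integer $d\ge2$,
$$\lim_{n\to\infty}\Lambda_n(d)=\max\left\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}\right\}.$$
For every real $d\ge2$ the right-hand side is an upper bound for $\limsup\Lambda_n(d)$. If $\lfloor d/2\rfloor>d-2\sqrt{d-1}$, then $\Lambda_n(d)=\lfloor d/2\rfloor$ for all large $n$.
\end{Th}

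Thus complete bipartite graphs win for the integers $d\le12$ and $d=14$, while regular graphs win for $d=13$ and $d\ge15$. In particular, for $k\le7$ and large $n$ the graph $K_{k,n-k}$ has exactly the largest algebraic connectivity among graphs of its order and size. (For $k=2$ this is the large $n$ case of Kolokolnikov's conjecture, for which we claim no priority.)

Both theorems come from bounds with a real parameter. Let $d_0=3.2695\ldots$ be the real root of $d^3-4d^2+3d-2$, and put
$$c=\frac{2(d_0^2-3d_0+1)}{d_0(d_0-2)^2}=0.7140\ldots,\qquad
\rho(d)=\begin{cases}1-\frac c2(d-2)&\text{if }2\le d\le d_0,\\[1mm] \frac{d-1}{d(d-2)}&\text{if }d\ge d_0.\end{cases}$$

\begin{Th}\label{quant-A}
For every real $d\ge2$ and every $n\ge2$ we have $A_n(d)\ge2\rho(d)-6/\sqrt n$.
\end{Th}

\begin{Th}\label{quant-E}
Fix a real number $a\ge1$. If $G$ has $n$ vertices, $m$ edges and $\lambda_2(G)>a$, then
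$$\frac mn\ge\min\left\{\lfloor a\rfloor+1,\ \frac a2+\sqrt a+1\right\}-o(1),$$
where the error term depends only on $a$ and $n$.
\end{Th}

One tool is taken from the work of Bencs and Csikv\'ari \cite{BC} on the forest-tree ratio. They reduce a global quantity to the number $F_2(G)$ of two-component spanning forests by double counting, and then apply the following formula, a variant of one of Kassel and Wilson \cite{KW}. Here $T(G)$ is the number of spanning trees.

\begin{Th}[Richman, Shokrieh and Wu \cite{RSW}]\label{RSW}
For every connected graph $G$ and every vertex $q$,
$$\frac{F_2(G)}{T(G)}=\frac14\sum_{uv\in E}R_{\eff}(u,v)^2+\frac34\sum_{uv\in E}\bigl(R_{\eff}(u,q)-R_{\eff}(v,q)\bigr)^2.$$
\end{Th}

In \cite{BC} the first sum is estimated by convexity, and the second one pays for the loss that a vertex of small degree causes in the double counting. In our argument we count the edges in the tree of a two-component forest that avoids $q$. The loss is then a multiple of $(R_{\eff}(u,q)-R_{\eff}(v,q))^2$ on each edge, and the second sum covers it whenever $R_{\eff}(u,v)\le\frac23$. This leads to the inequality of the abstract.

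\begin{Th}\label{rooted}
Let $G$ be a connected graph with $m$ edges, a root $q$ and $N\ge1$ further vertices. Then
$$\frac1N\sum_{u\ne q}R_{\eff}(u,q)\ge\rho\left(\frac{2m}{N}\right).$$
\end{Th}

On a tree the double counting is an identity, and this identity remains true when a constant is subtracted from the Laplacian. Applied to a universal cover, it gives Theorem~\ref{quant-E}.

\bigskip
\noindent\textbf{Notation.} Graphs have no loops but may have parallel edges. The extremal examples are simple, so all results hold for simple graphs too. A half-edge is a pair $(u,e)$ where $u$ is an endpoint of $e$. We write $G/S$ for the graph obtained by identifying a vertex set $S$ to a root $q$ and deleting loops, and $L^+$ for the pseudoinverse of $L$.

\bigskip
\noindent\textbf{Organization of the paper.} Section~\ref{forests} contains the forest count and the proof of Theorem~\ref{rooted}. Theorems~\ref{main-A} and \ref{quant-A} are deduced in Section~\ref{resistance}. Section~\ref{covers} proves Theorems~\ref{main-E} and \ref{quant-E}. The last section describes what remains open.

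\section{Two-component forests and Theorem~\ref{rooted}}\label{forests}

Let $G$ be as in Theorem~\ref{rooted}. In a two-component spanning forest we call the component that avoids $q$ the \emph{floating tree}. Let $\Gamma$ be the inverse of the matrix obtained from $L$ by deleting the row and column of $q$, extended by $\Gamma(q,\cdot)=\Gamma(\cdot,q)=0$. We need two standard consequences of the matrix-tree theorem.

\begin{Lemma}[see {\cite[Sections 3 and 4]{RSW}}]\label{standard}
Let $u,v$ be vertices of $G$.

(a) The number of two-component spanning forests whose floating tree contains $u$ and $v$ is $T(G)\Gamma(u,v)$. Moreover, $R_{\eff}(u,v)=\Gamma(u,u)+\Gamma(v,v)-2\Gamma(u,v)$.

(b) The number of three-component spanning forests in which $u$, $v$, $q$ lie in different components is $T(G)\bigl(\Gamma(u,u)\Gamma(v,v)-\Gamma(u,v)^2\bigr)$.
\end{Lemma}

Put $r_u=\Gamma(u,u)=R_{\eff}(u,q)$ and $K=\sum_ur_u$. For an edge $e=uv$ put
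$$g_e=\Gamma(u,v),\qquad x_{u,e}=r_u-g_e,\qquad p_e=x_{u,e}+x_{v,e}=R_{\eff}(u,v)\le1.$$
These numbers are non-negative by Lemma~\ref{standard}(a), and $x_{q,e}=0$. The equation $(L\Gamma)(u,u)=1$ for $u\neq q$ gives
\begin{equation}\label{foster}
\sum_{e\ni u}x_{u,e}=1\quad(u\ne q),\qquad\text{and hence}\qquad\sum_ep_e=N.
\end{equation}
The second identity is Foster's theorem \cite{Fo}. When the edge $e=uv$ is fixed we write $x,y,g,p$ for $x_{u,e},x_{v,e},g_e,p_e$. For $p=x+y<1$ define
$$\varphi(p)=\frac{p^2(2-p)}{4(1-p)}$$
and
\begin{equation}\label{H}
H(x,y)=x^2-xy+y^2+\frac{xy}{1-p}=\varphi(p)+\frac{2-3p}{4(1-p)}(x-y)^2.
\end{equation}

\begin{Lemma}\label{count}
We have $K=\sum_eh_e$, where $h_e=x(x+g)+y(y+g)$. Every edge $e=uv$ satisfies
\begin{equation}\label{exchange}
r_ur_v-g^2\le g,\qquad\text{equivalently}\qquad xy\le g(1-p).
\end{equation}
Consequently $h_e\ge H(x,y)$ if $p<1$, and $h_e\ge p^2$ if $p\ge\frac23$.
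\end{Lemma}

\begin{proof}
Let $T(G)t_e$ be the number of two-component spanning forests whose floating tree contains the edge $e$. Deleting $e$ is a bijection from these forests to those of Lemma~\ref{standard}(b). Hence
$$t_e=r_ur_v-g^2=gp+xy.$$
A floating tree that contains $e$ contains $u$ and $v$, so $t_e\le g$. This is \eqref{exchange}.

By Lemma~\ref{standard}(a), $T(G)K$ is the total number of vertices in all floating trees. A tree has one more vertex than edges, so
$$K=\frac{F_2(G)}{T(G)}+\sum_et_e,$$
an identity of Liu and Chow \cite{LC}. By Theorem~\ref{RSW}, the edge $e$ contributes
$$\tfrac14p^2+\tfrac34(x-y)^2+t_e=x^2-xy+y^2+t_e=h_e$$
to the right-hand side. (As $h_e=xr_u+yr_v$, the resulting identity $K=\sum_e h_e$ can also be read off from \eqref{foster}.)

If $p<1$, then \eqref{exchange} gives $t_e\ge xy/(1-p)$, so $h_e\ge H(x,y)$. If $\frac23\le p<1$, then the coefficient of $(x-y)^2$ in \eqref{H} is not positive, so $H(x,y)\ge H(p,0)=p^2$. If $p=1$, then \eqref{exchange} forces $\{x,y\}=\{0,1\}$, and $h_e\ge1$.
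\end{proof}

The function $\varphi(p)=\frac14(2p^2+p^3+p^4+\cdots)$ is increasing and strictly convex. Its tangent at $p$ passes through $(1,1)$ exactly when $p^3-3p^2+8p-4=0$, that is, at $p_0=2/d_0=0.6117\ldots$. This tangent is
$$\ell(p)=(1+c)p-c.$$
Let $\Phi=\varphi$ on $[0,p_0]$ and $\Phi=\ell$ on $[p_0,1]$. Then $\Phi$ is convex, $\Phi\le\varphi$, and
\begin{equation}\label{rho}
\rho(d)=\frac d2\,\Phi\left(\frac2d\right).
\end{equation}
Since $\Phi(0)=0$, the ratio $\Phi(p)/p$ is increasing. From $\rho(d_0)<0.55$ and $2c^2>1$ we get
\begin{equation}\label{numerics}
\Phi(p)\le0.55\,p\quad(p\le p_0),\qquad\qquad\frac{c^2}{1-c}\ge1+c.
\end{equation}

The inequality $h_e\ge\Phi(p_e)$ can fail when $x$ or $y$ exceeds $c$. We repair this by moving weight between the half-edges at a vertex.

\begin{proof}[Proof of Theorem~\ref{rooted}]
Call a half-edge $(u,e)$ \emph{heavy} if $x_{u,e}>c$. By \eqref{foster} there is at most one at each vertex. If $u$ has a heavy half-edge, call the other half-edges at $u$ \emph{light}. All remaining half-edges are \emph{normal}.

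Give $(u,e)$ the initial weight $x_{u,e}r_u$, so that the total weight is $K$. If $(u,e)$ is heavy, move the amount $(x_{u,e}-c)x_{u,f}$ to it from each light half-edge $(u,f)$. By \eqref{foster} it receives $(x_{u,e}-c)(1-x_{u,e})$ in total. Note also that $r_u\ge x_{u,e}>c$ at such a vertex. So the final weight $w$ of a half-edge with parameters $x$ and $g$ satisfies
$$\begin{array}{lll}
\text{normal:}&w=x(x+g),&x\le c;\\
\text{heavy:}&w=xg+\ell(x),&x>c;\\
\text{light:}&w\ge cx,&x<1-c,\quad g\ge c-x.
\end{array}$$
All weights are non-negative. We claim that the sum $w_e$ of the two weights on an edge $e=uv$ is at least $\Phi(p)$.

\medskip
\noindent\textbf{Case 1:} $(u,e)$ is heavy. Then $p>c>p_0$. If $x=1$, then $y=0$ and $w_e\ge\ell(p)$. Otherwise \eqref{exchange} and \eqref{numerics} give
$$xg\ge\frac{x^2y}{1-x}\ge\frac{c^2y}{1-c}\ge(1+c)y,$$
so $w_e\ge\ell(x)+(1+c)y=\ell(p)$.

\medskip
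\noindent\textbf{Case 2:} both half-edges are light. Then $p<2(1-c)<p_0$, and $w_e\ge cp\ge\Phi(p)$ by \eqref{numerics}.

\medskip
\noindent\textbf{Case 3:} $(u,e)$ is light and $(v,e)$ is normal. Then $x<0.286$ and
$$w_e\ge cx+y(y+c-x)=cp+y^2-xy.$$
If $p\le p_0$, this is at least $cp-x^2/4\ge0.64\,p\ge\Phi(p)$. If $p\ge p_0$, then
$$w_e-\ell(p)\ge c-x+y^2-(1+x)y\ge c-x-\frac{(1+x)^2}{4}\ge0.714-0.286-0.414>0.$$

\medskip
\noindent\textbf{Case 4:} both half-edges are normal. Then $x,y\le c$, so $p<1$ by \eqref{exchange}, and $w_e=h_e\ge H(x,y)$. If $p\le\frac23$, then $H(x,y)\ge\varphi(p)\ge\Phi(p)$. If $\frac23\le p\le c$, then
$$h_e\ge p^2=\ell(p)+(1-p)(c-p)\ge\ell(p).$$
If $p>c$, then for fixed $p$ the expression \eqref{H} is smallest when $|x-y|$ is largest. With $z=p-c$ we obtain
$$H(x,y)\ge H(c,z)\ge c^2-cz+\frac{cz}{1-c}=c^2+\frac{c^2z}{1-c}\ge c^2+(1+c)z=\ell(p).$$

\medskip
Up to symmetry these are all the cases. Jensen's inequality, \eqref{foster} and \eqref{rho} now give
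$$K=\sum_ew_e\ge\sum_e\Phi(p_e)\ge m\,\Phi\left(\frac Nm\right)=N\rho\left(\frac{2m}N\right).\qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{main-A} and \ref{quant-A}}\label{resistance}

Johnson and Walters \cite{JW} showed that the rooted and unrooted problems are asymptotically equivalent. We need one direction of this, and include a proof with an explicit error.

\begin{Lemma}\label{rooting}
Let $G$ be connected and let $j\ge1$ be an integer. There is a vertex set $S$ with $1\le|S|\le j$ such that $K(G/S)\le(1+1/j)\tr L^+$.
\end{Lemma}

\begin{proof}
Choose vertices $s_1,\dots,s_j$ independently and uniformly. Let $S=\{s_1,\dots,s_j\}$ and $\nu=\frac1j\sum_i\delta_{s_i}$. For $u\notin S$, the electrical flow in $G$ with source $\delta_u-\nu$ induces a unit flow from $u$ to $q$ in $G/S$. By Thomson's principle, the resistance between $u$ and $q$ is at most the energy $(\delta_u-\nu)^\top L^+(\delta_u-\nu)$. Summing these non-negative energies over all vertices $u$ and using $L^+\mathbf 1=0$ gives
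$$K(G/S)\le\tr L^++n\,\nu^\top L^+\nu.$$
Again by $L^+\mathbf 1=0$, the expectation of $\nu^\top L^+\nu$ is $\frac1{jn}\tr L^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant-A}]
Let $G$ have at most $M=dn/2$ edges, and apply Lemma~\ref{rooting} with $j=\lceil\sqrt n\,\rceil$. The graph $G/S$ has at most $M$ edges and $N\ge n-j$ non-root vertices. The ratio $\Phi(p)/p$ is increasing and $\Phi'\le2$, so Theorem~\ref{rooted} gives
$$K(G/S)\ge M\Phi(N/M)\ge M\Phi(n/M)-2j=n\rho(d)-2j.$$
(This is trivial if $N=0$.) Since $\rho\le1$,
$$\tr L^+\ge\left(1-\frac1j\right)K(G/S)\ge n\rho(d)-\frac nj-2(j-1)\ge n\rho(d)-3\sqrt n.$$
Finally, $A(G)\ge\frac2n\tr L^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-A}]
Let $W_k$ be the number of closed walks of length $k$ from a vertex of the $d$-regular tree. Simple random walk on this tree makes $\frac{d-1}{d-2}$ visits to its starting point in expectation, so
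\begin{equation}\label{walks}
\sum_{k\ge0}\frac{W_k}{d^{k+1}}=\frac{d-1}{d(d-2)}=\rho(d).
\end{equation}
For random $d$-regular graphs the eigenvalue distribution converges to the spectral measure of the tree \cite{McK1}, and $\lambda_2$ is bounded away from zero with high probability \cite{Fr}. Hence $\frac1n\tr L^+$ tends to \eqref{walks} in probability. Together with Theorem~\ref{quant-A}, this proves that $A_n(d)\to2\rho(d)$.

Now let $G$ run through a sequence attaining the limit, and choose $S$ as in the previous proof. The graph $G/S$ has $N=n-o(n)$ non-root vertices, $m'\le dn/2$ edges, and $K\le n\rho(d)+o(n)$. Let $\ell_d(p)=\sigma p-\gamma$ be the tangent of $\varphi$ at $2/d$. Then $\gamma>0$ and $\sigma-\gamma d/2=\rho(d)$, so Lemma~\ref{count} and \eqref{foster} give
\begin{equation}\label{slack}
\sum_e\bigl(h_e-\ell_d(p_e)\bigr)+\gamma\left(\frac{dn}2-m'\right)\le o(n).
\end{equation}
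For $p\ge\frac23$, convexity gives $\ell_d(p)\le\ell_4(p)=p-\frac5{16}$, and hence
$$h_e-\ell_d(p)\ge p^2-p+\tfrac5{16}\ge\tfrac1{16}.$$
On the compact triangle $x,y\ge0$, $p\le\frac23$, the function $H(x,y)-\ell_d(p)$ is continuous and non-negative, and by \eqref{H} it vanishes only at $x=y=1/d$.

Call an edge \emph{good} if $x,y>\frac1{d+1}$. We have shown that all terms of \eqref{slack} are non-negative, and that every edge which is not good contributes at least a positive constant. Therefore $dn/2-o(n)$ edges are good, and $G$ has only $o(n)$ other edges. By \eqref{foster} each vertex meets at most $d$ good edges. So all but $o(n)$ vertices meet exactly $d$ good edges and no others. Let $B$ consist of $S$ and the vertices whose degree is not $d$. Then $|B|=o(n)$ and $B$ meets $o(n)$ edges. It follows that, for fixed $R$, only $o(n)$ vertices lie within distance $R$ of $B$.

Let $u$ be at distance more than $R$ from $B$, and let $W_k(u)$ count the closed walks of length $k$ from $u$. The number $d\,r_u$ is the expected number of visits to $u$ by a random walk started at $u$ and killed at $q$. Thus
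$$r_u\ge\sum_{k\le R}\frac{W_k(u)}{d^{k+1}}.$$
Closed walks of the universal cover project injectively, so $W_k(u)\ge W_k$ for $k\le R$. The inequality is strict if $u$ lies on a cycle of length $k$, where a pair of parallel edges counts as a cycle of length $2$. Suppose that along a subsequence at least $\varepsilon n$ vertices lie on cycles of a fixed length $k$. Letting $n$ and then $R$ tend to infinity, \eqref{walks} gives $\liminf K/n\ge\rho(d)+\varepsilon d^{-k-1}$, a contradiction. Hence only $o(n)$ vertices lie on cycles of any fixed length, and local convergence follows.
\end{proof}

\section{Universal covers and the algebraic connectivity}\label{covers}

We would like to repeat the argument of Section~\ref{forests} with $L-aI$ in place of $L$. This matrix has a negative eigenvalue, which need not disappear when $o(n)$ vertices are grounded. We therefore pass to the universal cover, as is usual for bounds of Alon--Boppana type \cite{Ho}. There \eqref{exchange} becomes an equation.

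In this section a rooted graph need not be connected. If $G$ has root $q$, let $\widetilde G$ be the disjoint union of the universal covering trees of the components of $G-q$. For a vertex $\xi$ of $\widetilde G$ above $u$, put $\deg(\xi)=\deg_G(u)$. Note that this degree includes the edges to the root. For finitely supported $f$ define
$$Q(f)=\sum_\xi\deg(\xi)f(\xi)^2-2\sum_{\xi\eta\in E(\widetilde G)}f(\xi)f(\eta).$$

\begin{Def}
A rooted graph $G$ is \emph{$(a,R)$-positive} if $Q(f)>a\|f\|^2$ for every non-zero $f$ supported in a ball of radius $R$ in $\widetilde G$.
\end{Def}

Merging further vertices into the root preserves this property, since it only restricts the supports of the test functions.

\subsection{Reduction to a system of equations}

\begin{Lemma}\label{grounding}
Let $G$ have $m$ edges and $\lambda_2(G)>a$, and let $\Delta\ge2$ and $R\ge1$ be integers. There is a set $S$ with $|S|\le2m/\Delta+\Delta^{2R+2}$ such that $G/S$ is $(a,R)$-positive and its non-root vertices have degree at most $\Delta$. (If $S$ is empty, the root is a new isolated vertex.)
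\end{Lemma}

\begin{proof}
Let $S_0$ be the set of vertices of degree greater than $\Delta$. Call $v\notin S_0$ \emph{bad} if some non-zero $F$, supported in the ball of radius $R$ around $v$ in $G-S_0$, satisfies $F^\top LF\le a\|F\|^2$. Two bad vertices at distance at least $2R+2$ in $G-S_0$ would give two such functions with disjoint, non-adjacent supports. The Rayleigh quotient on their span would be at most $a$, contradicting $\lambda_2>a$. So there are at most $\Delta^{2R+2}$ bad vertices. Let $S$ consist of these and $S_0$.

Let $f\ne0$ be supported in a ball of radius $R$ in the cover of $G/S$. Let $F(u)$ be the $\ell^2$-norm of $f$ on the fibre of $u$, and let $F=0$ on $S$. The lifts of an edge $uv$ form a perfect matching between the fibres of $u$ and $v$. By the Cauchy--Schwarz inequality, the sum of $f(\xi)f(\eta)$ over this matching is at most $F(u)F(v)$. The centre of the ball lies above a vertex that is not bad, so
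$$Q(f)\ge F^\top LF>a\|F\|^2=a\|f\|^2.\qedhere$$
\end{proof}

The next lemma is the source of the integer part in Theorem~\ref{quant-E}.

\begin{Lemma}\label{peeling}
Let $G$ be $(a,R)$-positive with $R\ge1$, and let $k=\lfloor a\rfloor$. Then every non-root vertex has degree at least $k+1$, and the set $P$ of those with degree exactly $k+1$ is independent. The graph $G-P$ is $(a,R-1)$-positive.
\end{Lemma}

\begin{proof}
The indicator function of one vertex shows that its degree exceeds $a$. If two vertices of $P$ were adjacent, the indicator function of the ends of a lifted edge would have $Q(f)=2k\le a\|f\|^2$.

Let $\widetilde P$ be the set of lifts of $P$. The components of $\widetilde G-\widetilde P$ are copies of the universal covers of the components of $G-P-q$. Let $C$ be one of them, let $f\ne0$ be supported in a ball of radius $R-1$ in $C$, and let $Q'$ be the form of $G-P$. Since $\widetilde G$ is a forest, each $\eta\in\widetilde P$ has at most one neighbor $\xi$ in $C$. Extend $f$ to $f_1$ by setting $f_1(\eta)=f(\xi)$ for these pairs, and $f_1=0$ elsewhere outside $C$. Each pair adds $f(\xi)^2$ through the degree of $\xi$, adds $-2f(\xi)^2$ through the edge $\xi\eta$, and adds $(k+1)f(\xi)^2$ through the degree of $\eta$. Therefore
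$$0<Q(f_1)-a\|f_1\|^2=Q'(f)-a\|f\|^2+(k-a)\sum_{\eta\in\widetilde P}f_1(\eta)^2\le Q'(f)-a\|f\|^2.\qedhere$$
\end{proof}

We now obtain the analogues of \eqref{foster} and \eqref{exchange}. Equations of this kind for Green functions on trees go back to Aomoto \cite{Ao}.

\begin{Lemma}\label{green}
Let $G$ be $(a,R)$-positive with $R\ge1$ and with non-root degrees at most $\Delta$, and let $b<a-\Delta/R$. There are positive numbers $r_u$ and $g_e$, indexed by the vertices and edges of $G-q$, such that
\begin{equation}\label{system}
\sum_{e\ni u}(r_u-g_e)=1+br_u\quad(u\ne q),\qquad r_ur_v-g_e^2=g_e\quad(e=uv\in E(G-q)).
\end{equation}
The sum includes the edges to the root, for which $g_e=0$.
\end{Lemma}

\begin{proof}
Choose an origin in each tree of $\widetilde G$, and split the edges into $R$ classes according to their depth modulo $R$. Deleting one class $E_i$ leaves pieces that lie in balls of radius $R$. Applying the hypothesis to the restriction of $f$ to each piece gives
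$$Q(f)+2\sum_{\xi\eta\in E_i}f(\xi)f(\eta)\ge a\|f\|^2.$$
Averaging over $i$ yields $Q(f)\ge(a-\Delta/R)\|f\|^2$ for all finitely supported $f$. So the bounded operator $M$ on $\ell^2(\widetilde G)$ with quadratic form $Q(f)-b\|f\|^2$ is positive and has a bounded inverse.

For a lift $\xi$ of $u$ put $r_u=M^{-1}(\xi,\xi)>0$, and for a lift $\xi\eta$ of $e$ put $g_e=M^{-1}(\xi,\eta)$. Deck transformations commute with $M$, so these numbers do not depend on the lifts. The first equation in \eqref{system} is $(MM^{-1})(\xi,\xi)=1$.

The inverse of the positive definite matrix $\left(\begin{smallmatrix}r_u&g_e\\ g_e&r_v\end{smallmatrix}\right)$ is the Schur complement of $M$ onto $\{\xi,\eta\}$. No component of $\widetilde G-\{\xi,\eta\}$ is adjacent to both $\xi$ and $\eta$, so the off-diagonal entry of this Schur complement is $-1$. Hence $g_e=r_ur_v-g_e^2>0$.
\end{proof}

\subsection{Counting the edges}

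For $b\ge\frac14$ put
$$\theta(b)=\min\left\{b+1,\ \frac b2+\sqrt b+1\right\}.$$

\begin{Lemma}\label{two-variable}
If $b\ge\frac14$ and $0<\alpha,\beta<1$, then
$$\frac{1-\alpha}{b+1/\beta-\alpha}+\frac{1-\beta}{b+1/\alpha-\beta}\le\frac1{\theta(b)}.$$
\end{Lemma}

\begin{proof}
Write the left-hand side as $1/X+1/Y$. Then $X,Y>1$ and
$$X-b=(X-1)\alpha+\frac1\beta>1,\qquad Y-b=(Y-1)\beta+\frac1\alpha>1.$$
Put $s=X+Y$ and $w=\sqrt{(X-1)(Y-1)}-1$. Then $w>b-1$, $s\ge2w+4$ and $XY=s+w^2+2w$. Multiplying the two equations and using the AM--GM inequality gives
$$(X-b)(Y-b)=s-2+(w+1)^2\alpha\beta+\frac1{\alpha\beta}\ge s+2w.$$
This simplifies to $w^2+b^2\ge bs$. With $s\ge2w+4$ it implies $(w-b)^2\ge4b$. Since $w>b-1\ge b-2\sqrt b$, we conclude that $w\ge w_0:=b+2\sqrt b$. Therefore
$$\frac{XY}{X+Y}=1+\frac{w^2+2w}{s}\ge1+b\,\frac{w^2+2w}{w^2+b^2}=1+b-b\,\frac{b^2-2w}{w^2+b^2}.$$
If $2w\ge b^2$, this is at least $1+b$. Otherwise $w$ lies in $[w_0,b^2/2]$, where the last expression is increasing. As $w_0^2+b^2=2b(w_0+2)$, its value at $w_0$ is $1+w_0/2=\frac b2+\sqrt b+1$.
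\end{proof}

\begin{Lemma}\label{discharging}
Let $b\ge\frac14$ and $0<\mu\le\theta(b)$. Suppose that $G$ has $N$ non-root vertices, all of degree at least $\mu+1$, and that \eqref{system} has a positive solution. Then $G$ has at least $\mu N$ edges.
\end{Lemma}

\begin{proof}
Put $z_u=1/r_u$. For an edge $e=uv$ of $G-q$ write $\alpha=g_e/r_u$ and $\beta=g_e/r_v$. For an edge from $u$ to the root let $\alpha=0$. Then \eqref{system} gives
\begin{equation}\label{cavity}
\sum_{e\ni u}(1-\alpha)=b+z_u,\qquad\text{and}\qquad z_u=\frac1\beta-\alpha,\quad z_v=\frac1\alpha-\beta\quad\text{on each edge of }G-q.
\end{equation}
Call $u$ \emph{strong} if $b+z_u\ge\mu$, and \emph{weak} otherwise. A weak vertex has $z_u<1$, because $\mu\le b+1$. Every non-root vertex takes a share of each incident edge, as follows.
\begin{itemize}
\item A strong vertex $u$ takes $\mu(1-\alpha)/(b+z_u)$, which may be negative.
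\item A weak vertex $u$ takes $1$ from an edge to the root, and $\beta/(\alpha+\beta)$ from any other edge.
\end{itemize}It suffices to show that each vertex collects at least $\mu$ and each edge gives at most $1$.

A strong vertex collects exactly $\mu$, by \eqref{cavity}. If $u$ is weak, then $\alpha+\beta\ge\alpha+2-1/\beta=2-z_u$ on each edge of $G-q$ at $u$. So every share of $u$ is at least $1-\alpha/(2-z_u)$, and $u$ collects at least
$$\deg(u)-\frac{\deg(u)-b-z_u}{2-z_u}\ge\mu+1-\frac{\mu+1-b-z_u}{2-z_u}\ge\mu.$$
Here we used $2-z_u>1$, $\deg(u)\ge\mu+1$ and $\mu-b\le1$.

Every share is at most $1$. So it remains to consider an edge $uv$ of $G-q$ on which both shares are positive. If both ends are weak, the shares add up to $1$. If both are strong, then $\alpha,\beta<1$, and the shares add up to at most $\mu/\theta(b)\le1$ by Lemma~\ref{two-variable}. Finally, let $u$ be weak and $v$ strong. Then $\beta<1$ and $1/\beta=\alpha+z_u<1+\alpha$. The share of $v$ is therefore at most
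$$1-\beta<\frac{\alpha}{1+\alpha}<\frac{\alpha}{\alpha+\beta},$$
and the two shares add up to less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant-E}]
Let $k=\lfloor a\rfloor$. We may assume that $m\le(k+1)n$. Fix $0<\varepsilon<\frac14$ and put
$$\Delta=\left\lceil\frac{2(k+1)}\varepsilon\right\rceil,\quad J=\left\lceil\frac1\varepsilon\right\rceil,\quad R=J+\left\lceil\frac\Delta\varepsilon\right\rceil,\quad b=a-2\varepsilon,\quad\mu=\min\{k+1,\theta(b)\}.$$
Lemma~\ref{grounding} gives an $(a,R)$-positive graph $G_1=G/S$ with non-root degrees at most $\Delta$, where $|S|\le\varepsilon n+\Delta^{2R+2}$.

For $i=1,\dots,J$ let $P_i$ be the set of non-root vertices of degree $k+1$ in $G_i$, and let $G_{i+1}=G_i-P_i$. By Lemma~\ref{peeling}, $G_i$ is $(a,R-i+1)$-positive, and the $i$th step removes exactly $(k+1)|P_i|$ edges. The sets $P_i$ are disjoint, so $|P_j|\le\varepsilon n$ for some $j\le J$. Let $G^*$ be obtained from $G_j$ by merging $P_j$ into the root, and let $N^*$ be its number of non-root vertices.

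The graph $G^*$ is $(a,R-J)$-positive, and its non-root degrees lie between $k+2\ge\mu+1$ and $\Delta$. Since $b<a-\Delta/(R-J)$, Lemmas~\ref{green} and \ref{discharging} show that $G^*$ has at least $\mu N^*$ edges. Hence
$$m\ge(k+1)\sum_{i<j}|P_i|+\mu N^*\ge\mu\left((1-2\varepsilon)n-\Delta^{2R+2}\right).$$
Let $n\to\infty$ and then $\varepsilon\to0$. As $a+1\ge k+1$, the number $\mu$ tends to $\min\{k+1,\frac a2+\sqrt a+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-E}]
Put $k=\lfloor d/2\rfloor$ and $a_d=d-2\sqrt{d-1}=(\sqrt{d-1}-1)^2$. The increasing function $\frac a2+\sqrt a+1$ equals $d/2$ at $a=a_d$. So whenever $a\ge k$ and $a>a_d$, the minimum in Theorem~\ref{quant-E} exceeds $d/2$, and $\Lambda_n(d)\le a$ for all large $n$. This gives the bound on $\limsup\Lambda_n(d)$. If $k>a_d$, we may take $a=k$ and obtain $\Lambda_n(d)\le k$ for all large $n$.

Conversely, $K_{k,n-k}$ has fewer than $dn/2$ edges, and $\lambda_2=k$ for $n>2k$. For integer $d\ge3$, Friedman's theorem \cite{Fr} provides $d$-regular graphs with $\lambda_2\ge a_d-o(1)$.
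\end{proof}

\section{Miscellaneous remarks}

\subsection{The remaining degrees}
We do not determine $\lim A_n(d)$ for $d=3$ or for non-integer $d$. Johnson and Walters \cite{JW} show that this limit exists and is convex in $d$, and their construction at $d=10/3$ has limiting average resistance below $1.056$. The star gives the value $2$ at $d=2$. With Theorem~\ref{quant-A} we obtain
$$1.05\le\lim A_n(10/3)\le1.056,\qquad1.285\le\lim A_n(3)\le1.292.$$
Since $1.292<\frac43$, Theorem~\ref{main-A} does not extend to $d=3$.

For the algebraic connectivity, Theorem~\ref{main-E} gives the exact value for every real $d\in[2,11]$ and all large $n$. The limit remains open at the non-integer $d$ with $d-2\sqrt{d-1}>\lfloor d/2\rfloor$.

\subsection{A stronger conjecture}
By Theorem~\ref{main-A}, all but $o(n)$ vertices of an optimal graph have degree $d$. The corresponding result for spanning trees \cite{AR} suggests that there are no exceptional vertices at all.

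\begin{Conj}
Let $d\ge4$ be an integer, and let $n$ be sufficiently large with $dn$ even. Then every graph with $n$ vertices and $dn/2$ edges that minimizes the average resistance is $d$-regular.
\end{Conj}

\end{document}
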